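\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\gA}{\mathfrak{A}}
\newcommand{\gB}{\mathfrak{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Mat}{\mathbb{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kb}[1]{|#1\rangle\langle#1|}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Entanglement, Haag duality and von Neumann type\\
without the classification of factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study bipartite systems formed by a hyperfinite factor and its commutant,
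such as the two halves of a spin chain in a pure state with Haag duality. Keyl,
Matsui, Schlingemann and Werner showed that such a system is either of type I
or contains infinitely many singlets as a tensor factor. In the second case
every normal state has infinite one-copy entanglement and violates Bell's
inequality maximally. Their proof rests on the complete classification of
hyperfinite factors. We prove the full theorem from basic modular theory. The
classification is replaced by a counting argument which treats all type III
factors alike.
\end{abstract}

\section{Introduction}

For systems with infinitely many degrees of freedom, entanglement can be
dictated by the observable algebras before any state is chosen. A sharp result
of this kind is the main theorem of Keyl, Matsui, Schlingemann and Werner
\cite[Thm.~4.9]{KMSW}, restated below as Theorem~\ref{thm:main}. If the
observables of Alice and Bob form hyperfinite factors which are each other's
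commutants, only two things can happen:
\begin{itemize}
\item \emph{The factors are of type I.} There are normal product states, and
  no normal state yields arbitrarily many singlets from a single copy.
\item \emph{The factors are not of type I.} An infinite sequence of singlets
  splits off as a tensor factor. Every normal state then yields as many
  singlets as desired, without any communication.
\end{itemize}

The difficulty lies in the splitting. It amounts to \emph{strong stability},
also called the McDuff property: a hyperfinite factor which is not of type I
absorbs the hyperfinite II$_1$ factor tensorially. This step cannot be
bypassed, because strong stability already follows from the maximal violation
of Bell's inequality in all normal states \cite{SW}. In \cite{KMSW} it is
deduced case by case from the classification of hyperfinite factors by Connes,
Krieger and Haagerup \cite{Co76,Kr,Co85,Ha87}, and the later literature refers
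to the classification as well (see e.g.\ \cite{HMV}). The recent solutions of
the bicentralizer problem \cite{HM,Zh} replace one step in the III$_1$ case,
but leave the others in place. Van Luijk, Stottmeister, Werner and Wilming
\cite{vL} distill singlets from arbitrary factors not of type I. Their
protocols use classical communication, however, and do not give the splitting.

The purpose of this paper is to give a direct proof. It needs no uniqueness
theorem, no crossed product, no flow of weights and no bicentralizer. The idea
is as follows. It suffices to find an operator $a\neq0$ with $a^2=0$ which,
relative to its own size, almost commutes with a given tuple $\xi$ of vectors
in the standard representation. In type III it is easier to find partial
isometries with $v\xi\approx\lambda\xi v$, where $\lambda$ is small but
otherwise uncontrolled. We fill up the identity with the initial projections
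of such operators $v_i$. Their final projections are heavier by the factors
$\lambda_i^{-2}$, so they must overlap, even among those with the same
(rounded) value of $\lambda_i$. For two of these, $v_i^*v_j$ has square zero,
and the unknown factor cancels.

To our knowledge this counting argument, and the resulting proof of strong
stability, are new. Its commutative model is the recurrence of the
Radon--Nikodym cocycle \cite{Mah}. The tools around it are known. Almost
central vectors were obtained from the simplicity of $C^*(M,M')$ by Connes
\cite{Co76}. Cutting vectors into approximate eigenvectors of the modular
operator is a device of Haagerup \cite{Ha87} and Marrakchi \cite{Ma20}. The
latter paper is the closest in method; it gives nontrivial centralizing nets,
whereas we need noncommuting ones. The patching of small almost central
operators follows \cite{Co76,CS,Co85}, and for square-zero operators in II$_1$
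factors it is \cite[Thm.~C]{Ma18}.

The paper is organized as follows. Sections \ref{sec:prelim} and \ref{sec:ent}
fix notation and definitions. Section~\ref{sec:type} derives the theorem from
one statement about almost central qubits, which is proved in
Section~\ref{sec:qubits}. Section~\ref{sec:chains}, which is not needed for the
theorem, returns briefly to spin chains.

\section{Preliminaries}
\label{sec:prelim}

All Hilbert spaces are separable, and $\Mat_d$ denotes the $d\times d$
matrices. A von Neumann algebra is \emph{hyperfinite} if it is generated by an
increasing sequence of finite dimensional *-subalgebras. On the standard
Hilbert space $L^2(M)$ of a von Neumann algebra $M$, with modular conjugation
$J$, we write
\[
  L(x)\zeta=x\zeta,\qquad R(y)\zeta=\zeta y=Jy^*J\zeta,\qquad
  \zeta^*=J\zeta,\qquad [x,\zeta]=x\zeta-\zeta x .
\]
Thus $M'=R(M)$ and $(x\zeta y)^*=y^*\zeta^*x^*$. Besides the elementary theory
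of projections and tensor products we use the following textbook facts
\cite{KR,Ta}.
\begin{itemize}
\item Each positive normal functional is given by a unique vector
  $\Omega=\Omega^*$ in the positive cone. If the functional is faithful,
  $\Omega$ is cyclic and separating. Its modular operator then satisfies
  $\Delta^{1/2}a\Omega=\Omega a$, and $M\Omega$ is a core for $\Delta^{1/2}$.
\item If $y\in M$ and $\Omega y\in M\Omega$, then
  $\sigma_t(y)=\Delta^{it}y\Delta^{-it}$ extends to a bounded, strongly
  continuous, $M$-valued function on the strip
  $-\frac12\le\operatorname{Im}z\le0$, which is norm analytic in the interior.
\item For a projection $r\in M$ we have $L^2(rMr)=rL^2(M)r$. If $\Omega$ is
  positive and cyclic, so is $r\Omega r$ for the \emph{corner} $rMr$. The
  standard space of a (finite or infinite) matrix algebra over $M$ consists of
  the square summable matrices over $L^2(M)$.
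\item Factors of type II$_1$ or III are simple C*-algebras, and the minimal
  tensor product of two simple C*-algebras is simple.
\end{itemize}

Let $\chi_d=d^{-1/2}\sum_j|jj\rangle\in\C^d\otimes\C^d$. We denote by $\cH_1$
the infinite tensor product of qubit pairs $\C^2\otimes\C^2$ along
$\Omega_1=\chi_2\otimes\chi_2\otimes\cdots$. The left and the right qubits
generate II$_1$ factors $\cR_{L,1}$ and $\cR_{R,1}=\cR_{L,1}'$, for which
$\Omega_1$ is a cyclic trace vector.

\section{Bipartite systems and entanglement}
\label{sec:ent}

We use the notions of \cite{KMSW}. Let $\gA,\gB$ be commuting unital
C*-subalgebras of an ambient C*-algebra. A state is a \emph{product state} if
$\omega(AB)=\omega(A)\omega(B)$ for $A\in\gA$, $B\in\gB$, and \emph{separable}
if it lies in the weak* closed convex hull of the product states. A
\emph{local operation} on $\Mat_d\otimes\Mat_d$ is a map
$T(x\otimes y)=T_A(x)T_B(y)$, where $T_A:\Mat_d\to\gA$ and $T_B:\Mat_d\to\gB$
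are unital and completely positive.

\begin{defi}
A state $\omega$ has \emph{infinite one-copy entanglement} if
$\sup_T\omega(T(\kb{\chi_d}))=1$ for every $d\ge2$, where $T$ runs over the
local operations. It \emph{violates Bell's inequality maximally} if
\[
  \beta(\omega)=\tfrac12\sup\omega\bigl(A_1(B_1+B_2)+A_2(B_1-B_2)\bigr)
\]
attains Cirelson's upper bound $\sqrt2$. Here $A_i\in\gA$ and $B_j\in\gB$ run
over the selfadjoint contractions.
\end{defi}

A separable state $\sigma$ satisfies $\beta(\sigma)\le1$. It also satisfies
\begin{equation}\label{eq:fid}
  \sigma\bigl(T(\kb{\chi_d})\bigr)\le 1/d
\end{equation}
for every local operation, because
$\langle\chi_d,(\rho_1\otimes\rho_2)\chi_d\rangle=\tr(\rho_1\rho_2^T)/d$ for
density matrices $\rho_1,\rho_2$.

\begin{defi}
A \emph{simple bipartite system} is a pair of commuting, $\sigma$-finite,
hyperfinite factors $\gA,\gB$ which generate the ambient algebra $\cB(\cH)$. It
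satisfies \emph{Haag duality} if $\gB=\gA'$, and the \emph{split property} if
some type I factor lies between $\gA$ and $\gB'$.
\end{defi}

Here $\cH$ is automatically separable, since $\cB(\cH)$ is countably generated.
A state on $\cB(\cH)$ is \emph{singular} if it vanishes on the compact
operators.

\section{Entanglement and the type of the factors}
\label{sec:type}

Throughout this section $\gA,\gB\subset\cB(\cH)$ is a simple bipartite system
satisfying Haag duality. We begin with the two easy parts of the theorem, both
of which go back to \cite{KSW,KMSW}.

\subsection{The split case}

By Haag duality the split property just says that $\gA$, or equivalently
$\gB$, is of type I.

\begin{prop}\label{prop:split}
If $\gA$ is of type I, there is a normal product state, and no normal state
has infinite one-copy entanglement.
\end{prop}

\begin{proof}
We have $\cH=\cH_A\otimes\cH_B$, with $\gA$ and $\gB$ acting on the two
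factors, so product vectors give normal product states. For a normal state
$\omega$ choose a projection $P$ onto the span of finitely many, say $k$,
orthonormal product vectors with $\omega(1-P)\le1/4$. If $T$ is local and
$Q=T(\kb{\chi_d})$, then $\tr(PQP)\le k/d$ by \eqref{eq:fid}. Hence
\[
  \omega(Q)^{1/2}\le\omega(PQP)^{1/2}+\omega(1-P)^{1/2}\le\sqrt{k/d}+1/2,
\]
and the right hand side is smaller than $1$ for $d>4k$.
\end{proof}

\subsection{Infinitely many singlets}

\begin{prop}\label{prop:singlets}
Assume that $\cH=\cH_1\otimes\cK$, $\cR_{L,1}\otimes1\subset\gA$ and
$\cR_{R,1}\otimes1\subset\gB$. Then every normal state has infinite one-copy
entanglement and violates Bell's inequality maximally, and every separable
state is singular.
\end{prop}

\begin{proof}
Fix $l$, and let $T_n$ embed $\Mat_{2^l}\otimes\Mat_{2^l}$ as the algebra of
the pairs $n+1,\dots,n+l$. The projections $Q_n=T_n(\kb{\chi_{2^l}})$
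eventually fix each vector of a dense subspace, so $Q_n\to1$ strongly. For
normal $\omega$ the states $\omega\circ T_n$ therefore converge to the vector
state of $\chi_{2^l}$. With $l=1$ this gives $\beta(\omega)=\sqrt2$.

Given $d$, write $\C^{2^l}=(\C^d\otimes\C^k)\oplus\C^r$ with $r<d$, and let
both parties apply $x\mapsto(x\otimes1)\oplus x_{11}1$. This turns $\chi_{2^l}$
into a state in which $\kb{\chi_d}$ has expectation at least $kd/2^l$. Letting
$l\to\infty$ we obtain infinite one-copy entanglement.

Finally, if $\sigma$ is separable and $p$ is a finite rank projection,
\eqref{eq:fid} gives
\[
  \sigma(p)^{1/2}\le\sigma(Q_n)^{1/2}+\|p(1-Q_n)\|\le2^{-l/2}+\|p(1-Q_n)\| .
\]
Letting first $n$ and then $l$ tend to infinity shows that $\sigma(p)=0$.
\end{proof}

\subsection{Splitting off the singlets}

By a \emph{qubit} in a factor $M$ we mean a unital *-subalgebra
$F\cong\Mat_2$. Let $E_F$ be the projection onto the vectors of $L^2(M)$ which
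commute with $F$. It is the average of $\zeta\mapsto u\zeta u^*$ over the four
Pauli matrices $u\in F$. In the algebra $\Mat_2\otimes\Mat_2$ generated by
$L(F)$ and $R(F)$ it is the projection $\kb{\chi_2}$. The following statement
takes the place of the classification. It is proved in
Section~\ref{sec:qubits}.

\begin{prop}\label{prop:key}
Let $M$ be a hyperfinite factor which is not of type I, and $F_0\subset M$ a
finite dimensional subfactor. There are qubits $F_n\subset F_0'\cap M$ with
$E_{F_n}\to1$ strongly on $L^2(M)$.
\end{prop}

The passage from such qubits to a tensor factor is a spatial version of a
classical argument \cite{McD,Co75}.

\begin{prop}\label{prop:tensor}
If $\gA$ is not of type I, then up to unitary equivalence
$\cH=\cH_1\otimes\cK$, $\gA=\cR_{L,1}\otimes\cM$ and
$\gB=\cR_{R,1}\otimes\cM'$ for some von Neumann algebra $\cM\subset\cB(\cK)$.
\end{prop}

\begin{proof}
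We first let $M=\gA$ act on $L^2(M)$. Fix a faithful normal state $\rho$ on
$\cB(L^2(M))$. By Proposition~\ref{prop:key} we can choose, one after the
other, mutually commuting qubits $F_n$ with $\rho(1-E_{F_n})\le2^{-n}$. The
projections $G_n=\prod_{k>n}E_{F_k}$ then increase to $1$. Let $\cK_0$ be the
range of $G_0$.

For $x$ in the matrix algebra generated by $L(F_k),R(F_k)$, $k\le n$, we have
$G_0xG_0=\langle\Omega_1,x\Omega_1\rangle G_0$. Hence
$x\Omega_1\otimes\kappa\mapsto x\kappa$ defines an isometry
$\cH_1\otimes\cK_0\to L^2(M)$. Its range contains that of $G_n$, because $G_n$
commutes with this matrix algebra and $G_0=E_{F_1}\cdots E_{F_n}G_n$. So it is
unitary, and after this identification $\cR_{L,1}\otimes1\subset M$ and
$\cR_{R,1}\otimes1\subset M'$.

Put $N=\{y\in\cB(\cK_0):1\otimes y\in M\}$. We claim that the compression of
any $x\in M$ to $\cK_0$ lies in $N$. Average $u^*xu$ over the unitary group of
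the algebra generated by $F_1,\dots,F_n$. This leaves the compression
unchanged, since $u\kappa=\kappa u$ for $\kappa\in\cK_0$. A weak limit point of
the averages lies in $M$ and commutes with both $\cR_{L,1}\otimes1$ and
$\cR_{R,1}\otimes1$. It is thus of the form $1\otimes y$, which proves the
claim. Applying the claim to $b^*xa$ with $a,b\in\cR_{L,1}\otimes1$, and using
that $\Omega_1$ is cyclic, we see that $x$ commutes with $1\otimes N'$. Hence
$M\supset\cR_{L,1}\otimes N$ and $M'\supset\cR_{R,1}\otimes N'$. Taking
commutants shows that both inclusions are equalities.

It remains to return to $\cH$. By moving every second qubit pair into $\cK_0$
we may assume that the factor $N$ is not of type I. The representation of $M$
on $\cH$ is the subrepresentation of $L^2(M)\otimes\ell^2$ given by some
projection $p\in\cR_{R,1}\otimes N'\otimes\cB(\ell^2)$. This projection is
equivalent to one of the form $1\otimes q$ with $q\in N'\otimes\cB(\ell^2)$: in
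type III take $q=1$, and in type II choose $q$ with the right trace. This gives
the stated form of $\gA$, with $\cK=q(\cK_0\otimes\ell^2)$. That of $\gB$
follows from Haag duality.
\end{proof}

Together these propositions give the theorem of \cite{KMSW}.

\begin{thm}\label{thm:main}
For a simple bipartite system $\gA,\gB\subset\cB(\cH)$ with Haag duality the
following are equivalent:
\begin{enumerate}
\item Every normal state has infinite one-copy entanglement.
\item Every separable state is singular.
\item $\gA$ and $\gB$ are not of type I.
\item The split property fails.
\item Every normal state violates Bell's inequality maximally.
\item For some von Neumann algebra $\cM\subset\cB(\cK)$, a unitary
  $\cH\to\cH_1\otimes\cK$ carries $\gA$ onto $\cR_{L,1}\otimes\cM$ and $\gB$
  onto $\cR_{R,1}\otimes\cM'$.
\item Some normal state has infinite one-copy entanglement.
\end{enumerate}
\end{thm}

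\begin{proof}
We have already noted $3\Leftrightarrow4$, and $1\Rightarrow7$ is trivial.
Proposition~\ref{prop:tensor} is $3\Rightarrow6$. By
Proposition~\ref{prop:singlets}, item 6 implies 1, 2 and 5. By
Proposition~\ref{prop:split}, each of 2, 5 and 7 implies 3.
\end{proof}

\section{Almost central qubits}
\label{sec:qubits}

This section contains the proof of Proposition~\ref{prop:key}.

\subsection{The role of hyperfiniteness}

Hyperfiniteness enters only through the following known inequality
(semidiscreteness). We include a short proof, based on the expectations of
Accardi and Cecchini \cite{AC}, whose convergence is due to Hiai and Tsukada
\cite{HT}.

\begin{lem}\label{lem:min}
If $M$ is a hyperfinite factor, or a corner of one, then
\begin{equation}\label{eq:min}
  \Bigl\|\sum_kL(x_k)R(y_k)\Bigr\|\le
  \Bigl\|\sum_kx_k\otimes y_k\Bigr\|_{M\otimes_{\min}M^{\rm op}}
\end{equation}
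for all finite families $x_k,y_k\in M$.
\end{lem}

\begin{proof}
The inequality passes to corners by restriction. So let $M$ be generated by
increasing, unital, finite dimensional subalgebras $M_n$, and let $\Omega$ be
positive and cyclic. Let $J_n$ be the modular conjugation of $(M_n,\Omega)$ on
$M_n\Omega$, extended by zero.

We first show $J_n\to J$ strongly, using the description of $J$ from
\cite{RvD}. The real orthogonal projections onto the closures of
$M_{\rm sa}\Omega$ and $iM_{\rm sa}\Omega$ are
$(1\pm J\Delta^{1/2})(1+\Delta)^{-1}$. Their difference $X$ thus satisfies
$X=J|X|$, and $|X|$ has dense range. Likewise $X_n=J_n|X_n|$ for $M_n$. The two
projections for $M_n$ increase to those for $M$. Hence $X_n\to X$ and
$|X_n|\to|X|$ strongly, and therefore $J_n\to J$.

For $x\in M$ the compression of $JxJ$ to $M_n\Omega$ commutes with $M_n$. So
$J_nJxJJ_n$ acts there as a unique element $T_n(x)\in M_n$. The maps $T_n$ are
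unital and completely positive, and $T_n(x)\Omega=J_nJx\Omega\to x\Omega$, so
that $T_n(x)\to x$ strongly. Since $M_n$ is finite dimensional,
\[
  \Bigl\|\sum L(T_n(x_k))R(y_k)\Bigr\|\le
  \Bigl\|\sum T_n(x_k)\otimes y_k\Bigr\|_{\min}\le
  \Bigl\|\sum x_k\otimes y_k\Bigr\|_{\min}.
\]
Now let $n\to\infty$.
\end{proof}

\emph{Until the last paragraph of this section, $M$ is a factor of type II$_1$
or III which satisfies \eqref{eq:min}.} These assumptions pass to corners. Let
$\cC_0$ be the linear span of the operators $L(x)R(y)$, and $\cC$ its norm
closure. By \eqref{eq:min}, $\cC$ is a quotient of
$M\otimes_{\min}M^{\rm op}$, and hence simple. This allows us to move any
vector close to the kernel of a given operator.

\begin{lem}\label{lem:simple}
Let $Z\in\cC$ be positive with nonzero kernel, and let $\delta>0$. There are
finitely many $b_j\in\cC_0$ with $\sum_jb_j^*(\delta-Z)b_j\ge1$.
\end{lem}

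\begin{proof}
The positive part $h$ of $\delta-Z$ is nonzero. As $\cC$ is simple and unital,
$\sum_jz_j^*h^3z_j\ge2$ for finitely many $z_j\in\cC$. Since
$h^3=h(\delta-Z)h$, it suffices to take $b_j\in\cC_0$ close to $hz_j$.
\end{proof}

\subsection{Rounding and exhaustion}

We let $M$ act componentwise on finite tuples $\xi=(\xi_1,\dots,\xi_m)$ of
vectors $\xi_k=\xi_k^*$ in $L^2(M)$, with $\|\xi\|^2=\sum\|\xi_k\|^2$. Note
that $\|x\xi y\|=\|y^*\xi x^*\|$. We call $\xi$ a \emph{test tuple} if $\xi_1$
is positive and cyclic. In type II$_1$ we also require that $\xi_1$ is a trace
vector and that $\xi_k\in M\xi_1$. If $\xi$ is a test tuple for $M$, then
$r\xi r$ is one for $rMr$.

The first part of the next lemma is a variant of the Araki--Yamagami inequality
\cite{AY}. The second is Connes' rounding trick \cite{Co76,CS}.

\begin{lem}\label{lem:round}
Let $\xi,\xi'$ be $m$-tuples of selfadjoint vectors in the standard space of a
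von Neumann algebra $N$, and let $a\in N$.
\begin{enumerate}
\item We have $\|[\,|a|,\xi]\|\le\sqrt2\,\|a\xi-\xi'a\|$.
\item If $\|a\xi-\xi'a\|<\delta\|a\xi\|$ with $\delta\le1$, there is a partial
  isometry $v\in N$ with $\|v\xi-\xi'v\|<2\sqrt\delta\,\|v\xi\|$. If $a^2=0$ we
  can achieve $v^2=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $X=\left(\begin{smallmatrix}0&a^*\\a&0\end{smallmatrix}\right)$ and
$\theta=\operatorname{diag}(\xi,\xi')$, so that
$\|[X,\theta]\|^2=2\|a\xi-\xi'a\|^2$. If $\mu$ is the joint spectral measure of
$L(X)$ and $R(X)$ in $\theta$, then
\[
  \|[f(X),\theta]\|^2=\int|f(s)-f(s')|^2\,d\mu(s,s').
\]
The choice $f(s)=|s|$ gives item 1.

For item 2 let $a=u|a|$ be the polar decomposition, and put
$v_t=u\,1_{(t,\infty)}(|a|^2)$ for $t>0$. If $a^2=0$, then $v_t^2=0$. Applying
$f_t(s)=\operatorname{sign}(s)1_{(t,\infty)}(s^2)$ to $X$ replaces $a$ by
$v_t$, and
\[
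  \int_0^\infty|f_t(s)-f_t(s')|^2\,dt\le|s-s'|\,(|s|+|s'|).
\]
Moreover $\|X\theta\|^2=\|a\xi\|^2+\|\xi'a\|^2\le5\|a\xi\|^2$. The
Cauchy--Schwarz inequality now gives
\[
  \int_0^\infty\|v_t\xi-\xi'v_t\|^2dt\le\|[X,\theta]\|\,\|X\theta\|
  <4\delta\|a\xi\|^2=4\delta\int_0^\infty\|v_t\xi\|^2dt ,
\]
so one of the $v_t$ will do.
\end{proof}

\begin{lem}\label{lem:exhaust}
Let $\xi$ be a test tuple of norm one. Suppose that for each projection
$r\neq0$ we are given a projection $0\neq f(r)\le r$ with
$\|f(r)\xi(r-f(r))\|\le\eps\|f(r)\xi\|$. Then there are countably many
projections $r_i$ such that the $f_i=f(r_i)$ have sum $1$ and
\[
  \sum_i\|f_i\xi(1-r_i)\|^2
  =\frac12\Bigl\|\xi-\sum_if_i\xi f_i\Bigr\|^2\le\eps^2 .
\]
\end{lem}

\begin{proof}
Define $r_i=1-\sum_{j<i}f_j$ by transfinite recursion, as long as it is
nonzero. By separability this stops at a countable ordinal. Since
$\|f_i\xi f_j\|=\|f_j\xi f_i\|$, both expressions are equal to
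\[
  \sum_{j<i}\|f_j\xi f_i\|^2=\sum_j\|f_j\xi(r_j-f_j)\|^2\le\eps^2 .\qedhere
\]
\end{proof}

\subsection{Commutation up to a factor}

In type III we first settle for operators which commute with $\xi$ up to a
small scalar factor.

\begin{lem}\label{lem:scale}
Let $M$ be of type III, $\xi$ a test tuple and $\eps>0$. There are a partial
isometry $v\neq0$ and a number $0<\lambda\le\eps$ with
$\|v\xi-\lambda\xi v\|\le\eps\|v\xi\|$.
\end{lem}

\begin{proof}
Assume $\|\xi\|=1$, and let $\Omega$ be the positive cyclic vector with
$\|a\Omega\|=\|a\xi\|$ for all $a\in M$. The contractions
$a\Omega\mapsto a\xi_k$ commute with $M$. Hence
$\xi_k=\Omega y_k=y_k^*\Omega$, where $y_k\in M$ and $\sum y_ky_k^*=1$. Put
$D\eta=(\eta y_k-y_k^*\eta)_k$. Then $D\Omega=0$, and
\[
  a\xi_k-\lambda\xi_ka=(Da\Omega)_k+y_k^*(1-\lambda\Delta^{1/2})a\Omega .
\]
It therefore suffices to find, for each $\delta>0$, a number
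$0<\lambda\le\eps$ and a vector $\eta$ in the domain of $\Delta^{1/2}$ with
\begin{equation}\label{eq:goal}
  \|D\eta\|^2+\|(1-\lambda\Delta^{1/2})\eta\|^2<2\delta\|\eta\|^2 .
\end{equation}
Indeed, as $M\Omega$ is a core we may then take $\eta=a\Omega$. This gives
$\|a\xi-\lambda\xi a\|<2\sqrt\delta\|a\xi\|$, and for small $\delta$
Lemma~\ref{lem:round} with $\xi'=\lambda\xi$ provides $v$.

\emph{Cutting the spectrum.} Let $g$ be a centered Gaussian with $\int g^2=1$,
so narrow that $\int(1-e^{s/2})^2g(s)^2ds\le\delta$. Put
$g_u=g(\log\Delta-u)$. For every vector $\zeta$,
\begin{equation}\label{eq:cut}
\begin{gathered}
  \int\|g_u\zeta\|^2du=\|\zeta\|^2,\qquad
  \int\|(1-e^{-u/2}\Delta^{1/2})g_u\zeta\|^2du\le\delta\|\zeta\|^2,\\
  \int\|Dg_u\zeta\|^2du=\langle\zeta,Z\zeta\rangle,\qquad\text{where}\quad
  Z=\int p(t)\,\Delta^{it}D^*D\Delta^{-it}\,dt .
\end{gathered}
\end{equation}
The first line is the spectral theorem. The second is Plancherel's theorem,
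with the Gaussian probability density $p=|\hat g|^2$. Clearly $Z\ge0$ and
$Z\Omega=0$.

The integral defining $Z$ is a weak one, so we must check that $Z\in\cC$. We
have $\Delta^{it}D^*D\Delta^{-it}=2-\Phi(t)-\Phi(t)^*$ with
$\Phi(t)=\sum_kR(\sigma_t(y_k))L(\sigma_t(y_k))$. Since
$\Omega y_k\in M\Omega$, the function $\Phi$ has a bounded, weakly continuous,
$\cC_0$-valued extension to $-\frac12\le\operatorname{Im}z\le0$, which is norm
analytic in the interior. By Cauchy's theorem
$\int p(t)\Phi(t)\,dt=\int p(t-\frac i4)\Phi(t-\frac i4)\,dt$, and the latter
integral converges in norm. Thus $Z\in\cC$. Choose $b_j$ for $Z$ and $\delta$
as in Lemma~\ref{lem:simple}.

\emph{Making $\lambda$ small.} As $M$ is of type III, it contains isometries
$w_n$ with mutually orthogonal ranges, so that $w_n^*\to0$ strongly. Consider
the unit vectors $\eta_n=\Omega w_n^*$. For $c,d\in M$ and $K>0$ we have
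\[
  \|1_{(0,K]}(\Delta)\,\Omega cw_n^*d\|\le\sqrt K\,\|cw_n^*d\Omega\|\to0 .
\]
Since $\Omega M$ is dense, the left hand side still tends to zero if
$\Omega c$ is replaced by any vector, in particular by $c\Omega$. Hence
$1_{(0,K]}(\Delta)b\eta_n\to0$ for all $b\in\cC_0$ and all $K$. With
$u_0=-2\log\eps$ it follows that
$\int_{-\infty}^{u_0}\|g_ub_j\eta_n\|^2du\to0$. Writing
$\zeta_{j,u}=g_ub_j\eta_n$, we get from \eqref{eq:cut}
\begin{multline*}
  \sum_j\int_{u_0}^\infty\Bigl(2\delta\|\zeta_{j,u}\|^2-\|D\zeta_{j,u}\|^2
   -\|(1-e^{-u/2}\Delta^{1/2})\zeta_{j,u}\|^2\Bigr)du\\
  \ge\sum_j\langle b_j\eta_n,(\delta-Z)b_j\eta_n\rangle-o(1)\ge1-o(1).
\end{multline*}
For large $n$ the integrand is therefore positive for some $j$ and some
$u\ge u_0$. This is \eqref{eq:goal} with $\lambda=e^{-u/2}$.
\end{proof}

Next we fill up the identity with initial projections of such operators.
Nothing is required of the final projections.

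\begin{lem}\label{lem:cover}
Let $M$ be of type III, $\xi$ a test tuple of norm one and $0<\eps\le1/4$.
There are partial isometries $v_1,\dots,v_n$ with mutually orthogonal initial
projections, and integer powers $\lambda_i\le\eps$ of $1-\eps$, such that
\[
  \sum_i\|v_i\xi\|^2\ge\frac12,\qquad
  \sum_i\|v_i\xi-\lambda_i\xi v_i\|^2\le(6\eps)^2 .
\]
\end{lem}

\begin{proof}
Fix a projection $r\neq0$. Let $\kappa_k$ be the positive vector in $L^2(rMr)$
with $\|x\kappa_k\|=\|x\xi_k(1-r)\|$ for all $x\in rMr$. Then also
$\|\kappa_kx\|=\|(1-r)\xi_kx\|$. The concatenation $\theta=(r\xi r,\kappa)$ is
a test tuple for $rMr$ with $\|x\theta\|=\|x\xi\|$. Apply Lemma~\ref{lem:scale}
to it, obtaining $v\in rMr$ and $\lambda$, and put $f=f(r)=v^*v$. In the
decomposition
\[
  v\xi-\lambda\xi v=(v\xi r-\lambda r\xi v)+v\xi(1-r)-\lambda(1-r)\xi v
\]
the first term has norm at most $\eps\|f\xi\|$. The second has norm
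$\|v\kappa\|=\|f\xi(1-r)\|$, and the third has norm
$\lambda\|\kappa v\|\le\|v\kappa\|+\eps\|f\xi\|$. Hence
\begin{equation}\label{eq:piece}
  \|v\xi-\lambda\xi v\|\le2\eps\|f\xi\|+2\|f\xi(1-r)\| .
\end{equation}
Multiplying the first term on the right by $r-f$ also shows that
$\|f\xi(r-f)\|\le\eps\|f\xi\|$.

Lemma~\ref{lem:exhaust} and \eqref{eq:piece} now give a countable family with
$\sum v_i^*v_i=1$ for which the errors $v_i\xi-\lambda_i\xi v_i$ have
$\ell^2$-norm at most $4\eps$. Rounding each $\lambda_i$ down to a power of
$1-\eps$ adds at most
$\eps(\sum\lambda_i^2\|\xi v_i\|^2)^{1/2}\le\eps(1+4\eps)\le2\eps$ to this
norm. Finally we pass to a large finite subfamily.
\end{proof}

\subsection{The counting argument}

Now we can remove the scalar factor.

\begin{prop}\label{prop:nil}
For each test tuple $\xi$ and each $\delta>0$ there is an $a\in M$ with $a^2=0$
and $\|[a,\xi]\|<\delta\|a\xi\|$.
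\end{prop}

\begin{proof}
\emph{Type III.} Assume $\|\xi\|=1$, let $\eps\le\min(1/100,\delta/17)$, and
take $v_i,\lambda_i$ from Lemma~\ref{lem:cover}. Put $f_i=v_i^*v_i$. Let
$\mu_1,\dots,\mu_n$ list the \emph{distinct} values among the $\lambda_i$,
padded with zeros. Summing a geometric series gives $\sum\mu_k^2\le\eps$.
Define $n\times n$ matrices
\[
  W_{ki}=\begin{cases}v_i&\text{if }\lambda_i=\mu_k,\\0&\text{otherwise,}
  \end{cases}\qquad
  \theta=\operatorname{diag}(\xi,\dots,\xi),\qquad
  \theta'=\operatorname{diag}(\mu_1\xi,\dots,\mu_n\xi).
\]
They satisfy
\[
  \|W\theta-\theta'W\|\le6\eps,\qquad \tfrac12\le\|W\theta\|^2\le1,\qquad
  \|\theta'\|\le\sqrt\eps .
\]
Let $W=UC$ be the polar decomposition. Since
$U^*U\le\operatorname{diag}(f_i)$, we have $\|U\theta\|\le1$ and
$C_{ij}\in f_iMf_j$. In particular $(C_{ij})^2=0$ for $i\neq j$. By
Lemma~\ref{lem:round},
\[
  \sum_{i,j}\|[C_{ij},\xi]\|^2\le72\eps^2,\qquad\text{while}\qquad
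  \sum_{i,j}\|C_{ij}\xi\|^2=\|W\theta\|^2\ge\frac12 .
\]
It remains to see that the diagonal contributes little to the last sum. From
$(C_{ii})^2\le(C^2)_{ii}=f_i$ we get $0\le C_{ii}\le1$, and therefore
\begin{align*}
  \sum_i\|C_{ii}\xi\|^2&\le\langle\theta,C\theta\rangle
   =\langle U\theta,W\theta\rangle
   \le6\eps+|\langle U\theta,\theta'W\rangle|\\
  &=6\eps+|\langle\theta W^*,U^*\theta'\rangle|\le6\eps+\sqrt\eps<\tfrac14 .
\end{align*}
Hence $\|[C_{ij},\xi]\|<17\eps\|C_{ij}\xi\|$ for some $i\ne j$, and we take
$a=C_{ij}$.

\emph{Type II$_1$.} Here $\xi_k=x_k\xi_1=\xi_1x_k$ with $x_k\in M$. So
$[a,\xi]=D(a\xi_1)$, where $D\eta=(\eta x_k-x_k\eta)_k$.
Lemma~\ref{lem:simple} gives $b_j=\sum_lL(c_{jl})R(d_{jl})$ with
$\sum b_j^*(\delta^2-D^*D)b_j\ge1$. Choose a projection $q\neq0$ of such small
trace that the range projections of the finitely many operators
$d_{jl}c_{jl'}q$ have a supremum $e\neq1$. Pick $0\neq w\in qM(1-e)$. Then
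$wd_{jl}c_{jl'}w=0$, so each $a_j=\sum_lc_{jl}wd_{jl}$ has square zero. Since
$a_j\xi_1=b_j(w\xi_1)$,
\[
  \sum_j\bigl(\delta^2\|a_j\xi_1\|^2-\|[a_j,\xi]\|^2\bigr)\ge\|w\xi_1\|^2>0,
\]
and one of the $a_j$ is as required.
\end{proof}

A second exhaustion assembles these operators into a qubit.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Keep the standing assumptions on $M$ for the moment. Let $\xi$ be a test tuple
of norm one and $\eps>0$. For each projection $r\neq0$,
Proposition~\ref{prop:nil} and Lemma~\ref{lem:round} give a partial isometry
$0\neq v\in rMr$ with $v^2=0$ and $\|[v,r\xi r]\|\le\eps\|f\xi\|$, where
$f=f(r)=v^*v+vv^*$. The commutator $[v^*,r\xi r]$ has the same norm.
Multiplying both commutators on the right by $r-f$, and compressing the first
by $f$, we obtain
\[
  \|f\xi(r-f)\|\le\sqrt2\,\eps\|f\xi\|,\qquad\|[v,f\xi f]\|\le\eps\|f\xi\| .
\]
Take the family from Lemma~\ref{lem:exhaust} and put $V=\sum v_i$. As
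$v_i\in f_iMf_i$, we have $V^2=0$ and $V^*V+VV^*=1$, so $V$ generates a qubit.
The tuple $\xi'=\sum f_i\xi f_i$ satisfies $\|\xi-\xi'\|\le2\eps$ and
$\|[V,\xi']\|\le\eps$. Hence $\|[V,\xi]\|\le5\eps$.

Any finite set of vectors can be approximated from the span of a test tuple.
By separability there is thus a sequence $V_n$ of such operators with
$[V_n,\zeta]\to0$, and then also $[V_n^*,\zeta]\to0$, for all
$\zeta\in L^2(M)$. The corresponding qubits satisfy $E_{F_n}\to1$.

Finally, let $M$ and $F_0$ be as in the proposition. Then
$M=\cB(\mathcal L)\otimes N$, where $F_0\subset\cB(\mathcal L)\otimes1$ and $N$
is a corner of $M$ of type II$_1$ or III. (In type II$_\infty$ the space
$\mathcal L$ is infinite dimensional.) By Lemma~\ref{lem:min} the above
applies to $N$. As an $N$-bimodule, $L^2(M)$ is a direct sum of copies of
$L^2(N)$, so the qubits found in $N$ also work on $L^2(M)$.
\end{proof}

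This completes the proof of Theorem~\ref{thm:main}.

\section{Application to spin chains}
\label{sec:chains}

Let $\cA=\cA_L\otimes\cA_R$ be the quasi-local algebra of a spin-$\frac12$
chain, cut into two halves. In the GNS representation of a pure state $\omega$
the weak closures $\cR_{L,\omega}$, $\cR_{R,\omega}$ of $\cA_L$, $\cA_R$ form a
simple bipartite system. We recover the two applications given in \cite{KMSW}.

\begin{cor}
If $\cR_{R,\omega}=\cR_{L,\omega}'$, then $\omega$ has infinite one-copy
entanglement with respect to $\cA_L,\cA_R$ iff $\cR_{L,\omega}$ is not of
type I.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main} it suffices to approximate a unital completely
positive map $\Mat_d\to\cR_{L,\omega}$ strongly by such maps into $\cA_L$, and
likewise on the right. Kaplansky's theorem, applied to the Choi matrix, gives
bounded completely positive approximants $S_n$. With $h_n=S_n(1)$ and
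$k_n=\max(1,h_n)^{-1/2}$, the unital maps
$x\mapsto k_nS_n(x)k_n+x_{11}(1-k_nh_nk_n)$ have the same limit.
\end{proof}

For the critical XY model we recall the description of the ground state
$\varphi_S$ from \cite{Ar84,AM}. Let $B(h)=B(\Gamma h)^*$ be the selfdual Fermi
fields over $\ell^2(\mathbb Z)\otimes\C^2$, and let $P$ project onto the sites
$j\ge0$. There is a selfadjoint unitary $S$ with $SB(h)S=B((2P-1)h)$ such that
the $B(h)S$ with $Ph=h$ generate $\cA_R$, and those with $Ph=0$ generate
$\cA_L$. The state $\varphi_S$ vanishes on odd products of these generators. On
even products it is the Fock state with two-point function
$\langle\Gamma h,Ek\rangle$, where $E$ has the Fourier symbol
\[
  \tfrac12\bigl(1+K(x)/\|K(x)\|\bigr),\qquad
  K(x)=(\cos x-\lambda)\sigma_z+\gamma\sin x\,\sigma_y .
\]
At the critical parameters ($|\lambda|=1$, $\gamma\neq0$ or $|\lambda|<1$,
$\gamma=0$) this symbol jumps at the zeros of $K$.

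\begin{prop}
The state $\varphi_S$ satisfies Haag duality, and its half-chain algebras are
not of type I.
\end{prop}

\begin{proof}
For Haag duality we follow \cite{KMSW}. Let $\Pi$ be the parity operator on
Fock space. The operators $B(h)$ with $Ph=h$ and $\Pi B(h)$ with $Ph=0$ obey
the relations of the $B(h)S$. They act as $B((2P-1)h)$ on even vectors and as
$B(h)$ on odd ones. Together with the vacuum $\Omega$ they therefore give the
GNS representation of $\varphi_S$. Araki's twisted duality theorem
\cite{Ar70,BJL} states that the von Neumann algebras generated by these two
families are each other's commutants.

For the type there is a short argument. In the type I case the two algebras
act on different tensor factors, so a product of bounded weakly null sequences,
one from each, is weakly null. Let $k_n=Pk_n$ be weakly null, and put
$h_n=\Gamma(1-P)Ek_n$. We would get
\[
  \|(1-P)Ek_n\|^2=\langle\Omega,\Pi B(h_n)B(k_n)\Omega\rangle\to0 ,
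\]
so the Hankel operator $(1-P)EP$ would be compact. But a piecewise continuous
symbol with a jump never gives a compact Hankel operator \cite[Ch.~1]{Pe}.
\end{proof}

\section{Conclusions}

The relation between entanglement and von Neumann type does not depend on
knowing the hyperfinite factors up to isomorphism. Inequality \eqref{eq:min} is
all that was used, so the argument shows directly that every semidiscrete
factor with separable predual is either of type I or strongly stable. The proof
is not quantitative, since Lemma~\ref{lem:simple} gives no control over the
operators $b_j$. In particular it does not say how long a piece of a spin chain
is needed to extract a singlet with given accuracy. That question, raised in
\cite{KMSW}, requires information about the particular state.

\end{document}
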